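\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\Fp{\F_p}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\O{\mathcal{O}}
\def\V{\mathcal{V}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Aut{\mathrm{Aut}}
\def\Sel{\mathrm{Sel}}
\def\rk{\mathrm{rk}}
\def\bmu{\boldsymbol{\mu}}
\def\mat#1#2#3#4{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Selmer modules in nonabelian extensions]
{Integral Selmer modules in nonabelian extensions of number fields}
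\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $k$, let $K/k$ be quadratic, and let $F/K$ be a pro-$p$ extension ($p$ odd), Galois over $k$, with $G=\Gal(F/K)$. Let $G^+$ be the centralizer in $G$ of an involution of $F/k$. For finite $G$ and odd Selmer rank over $K$, Mazur and Rubin found a copy of $\Qp[G/G^+]$ in $X\otimes\Qp$, where $X$ is the dual Selmer group of $E/F$. We describe $X$ itself, assuming that the local norm maps on $E$ are surjective and that the Galois image on $E[p]$ is large.

The module $X$ is the cokernel of a skew-Hermitian matrix. We prove the converse: for fixed $E$ and any finite $G$, every such cokernel compatible with the Selmer group over $K$ occurs modulo any power of $p$, and it occurs exactly if its rank is minimal. We also show that $X\cong\Zp[[G/G^+]]$ if and only if $G^+$ is procyclic and a condition in a single finite layer holds. This answers a question of Mazur and Rubin. For example, the curve of conductor $79$ has $3$-Selmer rank exactly $3^{2m-2}$ in the $m$-th layer of an explicit $\PGL_2(\Z_3)$-tower.
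\end{abstract}

\maketitle

\section*{Introduction}

A parity argument can show that a Selmer group is large. It gives no upper bound, and it does not see the integral structure of the group as a Galois module. This paper is about these two missing pieces of information, in a situation where the parity argument is especially effective.

Let $p$ be an odd prime, $K/k$ a quadratic extension of number fields, and $F/K$ a finite $p$-extension that is Galois over $k$. Put $G=\Gal(F/K)$, and let $G^+$ be the centralizer in $G$ of an involution $c\in\Gal(F/k)$. For an elliptic curve $E/k$, write $X(E/F)$ for the Pontryagin dual of its $p$-power Selmer group over $F$. Mazur and Rubin (Theorem 1.1 of \cite{MR}, extending \cite{MRannals}) proved, under conditions at $p$ and at the bad primes, that if $X(E/K)$ has odd rank then $X(E/F)\otimes\Qp$ contains $\Qp[G/G^+]$. They also considered infinite extensions with $G$ open in $\PGL_2(\Zp)$. There they asked for one case in which $X(E/F)$ can be computed, and whether it is ever isomorphic to $\Zp[[G/G^+]]$ (Remark 2.24 of \cite{MR}).

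The parity statement has since been generalized by Dokchitser and Dokchitser \cite{DD}, Coates, Fukaya, Kato and Sujatha \cite{CFKS}, and de La Rochefoucauld \cite{dLR}, and the local theory behind it by Nekov\'a\v{r} \cite{Nek} and by Burungale, Kobayashi, Nakamura and Ota \cite{BKNO}. On the integral side, Burns, Macias Castillo and Wuthrich \cite{BMW} gave criteria for $X(E/F)$ to be projective, and determined it in the dihedral case $G^+=1$ when $X(E/K)\cong\Zp$. See also \cite{VW} for cyclic and dihedral groups, \cite{CFKS} for exact ranks in false Tate curve towers, and \cite{RS} for $\PGL_2$-extensions.

Here $G$ is an arbitrary $p$-group, and we restrict to extensions in which the local norm maps on $E$ are surjective. Then $X(E/F)$ is presented by a skew-Hermitian matrix over $\Zp[G]$, and the conclusion of Mazur and Rubin follows by linear algebra. Our main result, Theorem \ref{main}, says that \emph{modulo any power of $p$ there is no further constraint}: with $E$ and $K$ fixed and $F$ varying, every such matrix with the right specialization to $K$ occurs. In particular we obtain the complete list of Selmer modules that attain the Mazur--Rubin bound. One consequence is that the naive integral form of their theorem fails for every $G$ in which $G^+$ is not normal.

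Our second result, Theorem \ref{rigid}, decides when $X(E/F)\cong\Zp[[G/G^+]]$. Even for infinite $F$, one finite layer is enough. As an illustration, let $F_m$ be the field cut out by the projective Galois action on the $3^m$-torsion of the cubic $x^3+y^3+z^3=9xyz$, and let $G_m=\Gal(F_m/\Q(\bmu_3))$. For the curve $E:y^2+xy+y=x^3+x^2-2x$, a short calculation in one cubic field gives
$$
X(E/F_m)\cong\Z_3[G_m/G_m^+]\quad\text{for every $m\ge1$}.
$$

The theorems are stated in \S\ref{setting} and applied in \S\ref{apps}. The algebra that we need is in \S\ref{group}. In \S\ref{matrix} we attach a matrix to an extension, in \S\ref{construct} we construct extensions with a given matrix, and in \S\ref{proofs} we complete the proofs.

\section{Setting and main theorems}
\label{setting}

Fix $p$, $K/k$ and $E/k$ as above. Write $\G_L$ for the absolute Galois group of a field $L$, and fix $c\in\G_k-\G_K$ lying in a Sylow pro-$2$ subgroup. A \emph{tower} is a Galois extension $F/k$, containing $K$, such that $G=\Gal(F/K)$ is a pro-$p$ group. Then $c$ has order $2$ in $\Gamma:=\Gal(F/k)=G\rtimes\langle c\rangle$, and we say that $F$ has group $(G,c)$. Put $G^\pm=\{g\in G:g^c=g^{\pm1}\}$. A \emph{layer} of $F$ is a tower $F'\subset F$ of finite degree. Let
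$$
X(E/F)=\Hom(\Sel_{p^\infty}(E/F),\Qp/\Zp),\qquad \rk_p(E/F)=\mathrm{rank}_{\Zp}X(E/F),
$$
and let $\Sel_{p^n}(E/F)\subset H^1(F,E[p^n])$ be the usual $p^n$-Selmer group.

\begin{defn}
\label{adm}
A tower $F$ is \emph{admissible} if the norm $E(F'_w)\to E(K_v)$ is surjective for every layer $F'$, every prime $v$ of $K$, and every $w\mid v$. This holds at $v$ in each of the following cases (for (b) and (d), see \S3 of \cite{VW}):
\begin{enumerate}
\item[(a)] $v$ splits completely in $F$;
\item[(b)] $v$ is unramified in $F$ and the Tamagawa number of $E/K_v$ is prime to $p$;
\item[(c)] $v\nmid p$ and $E(K_v)[p]=0$;
\item[(d)] $v\mid p$, and $E/K_v$ has good ordinary reduction with no point of order $p$ over the residue field.
\end{enumerate}
\end{defn}

In particular the towers of Theorem 2.22 of \cite{MR}, to which the question above refers, are admissible. We will use two hypotheses on $E[p]$:
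\begin{enumerate}
\item[(H1)] some element of $\G_K$ acts on $E[p]$ as a scalar different from $1$;
\item[(H2)] $\G_K\to\Aut(E[p])$ is surjective.
\end{enumerate}
The second implies the first. By Serre's open image theorem, both hold for almost all $p$ if $E$ has no complex multiplication.

Let $r=\dim_{\Fp}\Sel_p(E/K)$, and let $\epsilon_1,\dots,\epsilon_r\in\{\pm1\}$ be the eigenvalues of $c$ on this space. If $\Lambda$ is a (completed) group ring of $G$, let $*$ be its anti-involution $g\mapsto g^{-1}$, and put
$$
\A(\Lambda)=\{h\in M_r(\Lambda):\ h_{ji}=-h_{ij}^*,\ \ h_{ij}^c=\epsilon_i\epsilon_jh_{ij}\},\qquad X_h=\Lambda^r/\Lambda^rh .
$$
We make $X_h$ a $\Gamma$-module by letting $c$ send $(a_i)$ to $(\epsilon_ia_i^c)$. Since $p$ is odd, averaging shows that $\A$ preserves surjections of group rings. For finite $G$, and $\rho=\rk_p(E/K)$, define the $\Qp[G]$-module
$$
\V_G=\begin{cases}\Qp[G/G^+]\oplus\Qp^{\,\rho-1}&\text{if $\rho$ is odd,}\\ \Qp^{\,\rho}&\text{if $\rho$ is even.}\end{cases}
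$$

The next two theorems are proved in \S\ref{proofs}. In the first, the isomorphisms involving $X(E/F)$ and $X(E/K)$ respect the action of $\Gamma$.

\begin{thm}
\label{main}
\begin{enumerate}
\item[(i)] Assume {\rm(H1)}, and let $F$ be an admissible tower. Then $X(E/F)\cong X_h$ for some $h\in\A(\Zp[[G]])$, and $X(E/F')=X(E/F)_{\Gal(F/F')}$ for every layer $F'$. If $G$ is finite, then $X(E/F)\otimes\Qp$ contains $\V_G$.
\item[(ii)] Assume {\rm(H2)}. Let $G\ne1$ be any finite $p$-group with an automorphism $c$ such that $c^2=1$, and let $h\in\A(\Zp[G])$ satisfy $(X_h)_G\cong X(E/K)$. For every $n$ there are infinitely many admissible towers $F$ with group $(G,c)$ such that
$$X(E/F)/p^n\cong X_h/p^n.$$
\item[(iii)] If in {\rm(ii)} we also have $X_h\otimes\Qp\cong\V_G$, then $X(E/F)\cong X_h$ for infinitely many such $F$. Matrices $h$ with these properties exist for every $(G,c)$.
\end{enumerate}
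\end{thm}

If $\rk_p(E/K)$ is odd, (i) gives $\dim\Sel_p(E/F')\ge\rk_p(E/F')\ge[G':G'^+]$ for a layer $F'$ with group $G'$. Whatever the parity of $\rk_p(E/K)$, call the layer \emph{sharp} if
$$
\dim_{\Fp}\Sel_p(E/F')=[G':G'^+].
$$

\begin{thm}
\label{rigid}
Assume {\rm(H1)}, and let $F$ be an admissible tower, finite or infinite. The following are equivalent:
\begin{enumerate}
\item[(a)] $X(E/F)\cong\Zp[[G/G^+]]$ as a $\Zp[[G]]$-module;
\item[(b)] every layer of $F$ is sharp;
\item[(c)] $G^+$ is procyclic, and there is one sharp layer $F'$, with $\Gal(F'/K)^+\ne1$ in case $G^+\ne1$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main}(i) is a variant of known results. Skew-Hermitian presentations were introduced for $\Zp^d$-extensions in \cite{MRorg}, and presentations over nonabelian group rings are studied in \cite{BM}. We prove it in a form that pins down an actual matrix, because that is what the converse requires. The case $G^+=1$ of Theorem \ref{rigid} is essentially Corollary 2.10(ii) of \cite{BMW}. The new results are Theorem \ref{main}(ii),(iii), and Theorem \ref{rigid} for $G^+\neq1$.
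\end{rem}

\begin{rem}
Admissibility neither implies nor follows from the local hypotheses of Theorem 1.1 of \cite{MR}. For instance, it allows additive reduction at a prime above $p$ that does not split in $K/k$, but it excludes ramified anomalous primes. We prove nothing about inadmissible towers. Also, when $X_h$ has larger rank than $\V_G$, the congruence in (ii) does not determine the rank of $X(E/F)$.
\end{rem}

\section{Applications}
\label{apps}

In this section $r=1$. Under (H1) this means that $X(E/K)\cong\Zp$.

\subsection{Integral forms of the Mazur--Rubin inclusion}

\begin{cor}
\label{forms}
Assume {\rm(H2)} and $r=1$. Fix a finite $(G,c)$, and let $F$ run through the admissible towers with this group.
\begin{enumerate}
\item[(i)] $X(E/F)\cong\Zp[G/G^+]$ for some $F$ if and only if $G^+$ is cyclic.
\item[(ii)] $\Zp[G/G^+]$ is a quotient of $X(E/F)$ for every $F$ if and only if $G^+$ is normal in $G$.
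\end{enumerate}
\end{cor}

\begin{proof}
We may suppose that $G\ne1$. Every $f\in\A(\Zp[G])$ has augmentation zero, so Theorem \ref{main}(ii) applies to it. If $\gamma$ generates $G^+$, then $f=\gamma-\gamma^{-1}$ has $X_f=\Zp[G/G^+]$. Thus (i) follows from Theorems \ref{main}(iii) and \ref{rigid}.

If $G^+$ is normal, then $c$ acts on $G/G^+$ by inversion (Corollary 3.2 of \cite{MR}). The relations $f^c=f=-f^*$ then force $f$ to vanish in $\Zp[G/G^+]$, so this module is a quotient of $X_f$. If $G^+$ is not normal, apply Theorem \ref{main}(ii) to the element of Lemma \ref{nonnormal} below.
\end{proof}

\subsection{$\PGL_2$-towers}

Let $C_m$ be the kernel of $\PGL_2(\Zp)\to\PGL_2(\Z/p^m\Z)$, and let $c$ act on it as conjugation by $\mat100{-1}$. Then $C_1^+$ is the diagonal subgroup of $C_1$, which is procyclic. The question of Mazur and Rubin has a positive answer for every curve as in Corollary \ref{forms}, if infinitely many primes may ramify.

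\begin{thm}
\label{pgl}
Assume {\rm(H2)} and $r=1$. There is an admissible tower $F$ with group $(C_1,c)$ such that $X(E/F)\cong\Zp[[C_1/C_1^+]]$.
\end{thm}

We prove this at the end of \S\ref{proofs}. The next example is ramified at only three rational primes.

\subsection{A tower of division fields}

Let $p=3$, $k=\Q$, $K=\Q(\bmu_3)$, let $c$ be a complex conjugation, and consider
$$
A:x^3+y^3+z^3=9xyz,\qquad E:y^2+xy+y=x^3+x^2-2x,
$$
where $A$ has origin $(1:-1:0)$. A basis of $c$-eigenvectors in the Tate module of $A$ gives a representation $\G_\Q\to\PGL_2(\Z_3)$. Let $F$ be the field it cuts out, and $F_m$ the field cut out by its reduction modulo $3^m$.

\begin{thm}
\label{example}
We have $G:=\Gal(F/K)=C_1$ and $X(E/F)\cong\Z_3[[G/G^+]]$. For every $m\ge1$, the group $X(E/F_m)$ is free of rank $3^{2m-2}$ over $\Z_3$.
\end{thm}

\begin{proof}
\emph{Step 1: the tower.} The flexes of $A$ show that $A[3]\cong\Z/3\Z\oplus\bmu_3$, so $F_1=K$ and $G\subset C_1$. The curve $A$ has good reduction outside $2,3,13$, and multiplicative reduction at $2$ and $13$, with $j(A)=(315/26)^3$.

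Let $a,d$ be the diagonal entries of the representation on $A[9]$. Then $(a/d)^2$ is a character of order dividing $3$. It is trivial at a good prime $\ell\equiv2\pmod 3$ exactly when $9$ divides the trace of Frobenius. Since $|A(\F_5)|=6$ and $|A(\F_{11})|=15$, it is trivial at $5$ and nontrivial at $11$. Its conductor divides $9\cdot13$, and $5$ is a cube modulo $13$ but not modulo $9$. So it cuts out the cubic field $L$ of conductor $13$.

At each of $2$ and $13$, a generator of tame inertia acts as $1+3N$ with $N^2=0$ and $N\not\equiv0\pmod3$. As $L$ is unramified at $2$, the matrix $N$ at $2$ is strictly triangular modulo $3$. As $L$ is ramified at $13$, all four entries of $N$ at $13$ are units. These two matrices and the $c$-conjugate of the second span the trace zero matrices over $\F_3$. Hence $G$ maps onto the Frattini quotient $C_1/C_2$, and $G=C_1$.

\emph{Step 2: the hypotheses.} The curve $E$ has discriminant $79$, and $4$, $8$, $5$, $11$ points over $\F_2$, $\F_4$, $\F_3$, $\F_{13}$. So $F$ is admissible by Definition \ref{adm}(b),(c),(d). The Frobenius at $2$ has the irreducible characteristic polynomial $x^2+x+2$ on $E[3]$. Its fourth power is $-1$, which gives (H1).

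By Cremona's tables \cite{Cr}, $E$ has analytic rank $1$, its twist by $K$ (of conductor $711$) has analytic rank $0$, and for both the Shafarevich--Tate group has analytic order $1$. Miller (Theorem 1.2 of \cite{Mi}) proved the $3$-part of the Birch and Swinnerton-Dyer conjecture for curves of conductor below $5000$, analytic rank at most $1$, and irreducible $3$-torsion. Hence $r=1$. By Theorem \ref{rigid} it remains to show that the layer $KL$ is sharp.

\emph{Step 3: a consequence of failure.} The rest is the computation of a Mazur--Tate height \cite{MT}, which we carry out directly. The point $P=(0,0)$ satisfies
$$
6P=(33,-210),\qquad -5P=(-2/9,\,11/27),\qquad 6P\equiv-5P\pmod{13}.
$$
Let $J$ be the extension of $E$ by $\mathbf{G}_m$ attached to the divisor $D=(O)-(P)$, written multiplicatively. Let $Q\in J(\Q)$ be any point above $11P$.

Suppose that $KL$ is not sharp. If $\gamma$ generates $G'=\Gal(KL/K)$, then $\A(\F_3[G'])=\F_3(\gamma-\gamma^{-1})$. So the matrix of Theorem \ref{main}(i) vanishes modulo $3$, and $\Sel_3(E/KL)$ is free over $\F_3[G']$. The Kummer class of $11P$ is therefore the corestriction of some $\xi\in\Sel_3(E/L)$.

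The obstruction in $H^2(L,\bmu_3)$ to lifting $\xi$ to $\tilde\xi\in H^1(L,J[3])$ is locally zero, hence zero. By Hilbert's Theorem 90, $\tilde\xi$ is everywhere locally the Kummer class of a point of $J$, and its corestriction is the Kummer class of $tQ$ for some $t\in\Q^\times$. Since cubes are norms, $tQ$ is a norm from $J(L\otimes\Q_\ell)$ for every $\ell$.

\emph{Step 4: the contradiction.} The N\'eron model of $E$ has connected fibers, so $J$ prolongs to an extension $\mathcal{J}$ of that model by $\mathbf{G}_m$ over $\Z$ (\cite{MM}, \S I.5). Choose a rational section $\psi$ of this $\mathbf{G}_m$-torsor whose divisor is the Zariski closure of $D$, and take $Q=\psi(6P)/\psi(-5P)$. Then $Q\in\ell^{\,i(\ell)}\mathcal{J}(\Z_\ell)$, where $i(\ell)$ is the intersection number of $(6P)-(-5P)$ with $D$ above $\ell$. By translation invariance,
$$i(\ell)=2(6P\cdot O)_\ell-2(5P\cdot O)_\ell.$$
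This is $-2$ for $\ell=3$, and $0$ otherwise.

For $\ell\ne13$, every point of $\mathcal{J}(\Z_\ell)$ is a norm, by Lang's theorem and Hensel's lemma. At $13$ the point $Q$ lies in the kernel of reduction, a pro-$13$ group, so it is a norm there too. The norm $E(L\otimes\Q_\ell)\to E(\Q_\ell)$ is always surjective, by the criteria of Definition \ref{adm}. Local duality and periodicity give $\hat H^{-1}(G',E(L\otimes\Q_\ell))=0$. So an element of $\Q_\ell^\times$ that is a norm in $J$ is a norm from $(L\otimes\Q_\ell)^\times$.

It follows that $t$ is a local norm from $L$ at every $\ell\ne3$, and that $t/9$ is a local norm at $3$. By reciprocity $9$ is a local norm at $3$. This is false, because $3$ is inert in $L$.
\end{proof}

\begin{rem}
If the $3$-primary Shafarevich--Tate group of $E/F_m$ is finite, then by Theorem \ref{example} it is trivial, and $E(F_m)$ has rank $3^{2m-2}$. We could not use the curve 43A1 suggested in Example 2.23 of \cite{MR}: it has six points over $\F_3$, so Definition \ref{adm}(d) does not apply to it.
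\end{rem}

\section{Skew elements in group rings of $p$-groups}
\label{group}

In this section $G$ is a finite $p$-group with an automorphism $c$ such that $c^2=1$. Write $a^\tau=(a^*)^c$, and let $\Xi_G$ be the set of irreducible $\bar\Q_p$-characters $\chi$ with $\chi(g^\tau)=\chi(g)$ for all $g$. We use three facts from \cite{MR} (Lemmas 2.1 and 3.1, and Proposition 4.4):
\begin{itemize}
\item $G^+$ maps onto $(G/N)^+$ for every $c$-stable normal subgroup $N$;
\item $G=G^-G^+$;
\item the character of $\Qp[G/G^+]$ is $\sum_{\chi\in\Xi_G}\chi$.
\end{itemize}

\begin{lem}
\label{parity}
Let $\O$ be the ring of integers of a finite extension of $\Qp$. Suppose $h\in M_r(\O[G])$ satisfies $\epsilon_ih_{ij}^\tau=-\epsilon_jh_{ji}$, as it does if $h\in\A(\O[G])$. Then every $\chi\in\Xi_G$ occurs in $X_h\otimes_\O\bar\Q_p$ with multiplicity congruent to $r$ modulo $2$.
\end{lem}

\begin{proof}
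The space $V$ affording $\chi$ has a nondegenerate bilinear form with $(gv,w)=(v,g^\tau w)$. It is unique up to a scalar, so symmetric or alternating. It is symmetric because $\dim V$ is odd. The form $\sum_{i,j}\epsilon_i(v_i,h_{ij}w_j)$ on $V^r$ is then alternating, and its radical is $\Hom_{\O[G]}(X_h,V)$.
\end{proof}

\begin{lem}
\label{generic}
Every $h_0\in\A(\Zp)$ is the augmentation of some $h\in\A(\Zp[G])$ with the following property. A nontrivial irreducible $\chi$ occurs in $X_h\otimes\bar\Q_p$ once if $r$ is odd and $\chi\in\Xi_G$, and not at all otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{parity}, each $\chi$ imposes a Zariski open condition on the affine space of lifts of $h_0$. So it suffices to satisfy one condition at a time, over $\bar\Q_p$. We may then ignore the augmentation, since it can be corrected using the idempotent of the trivial character.

Let $f=\sum\pm e_\psi$, the sum of the central idempotents of the nontrivial irreducible characters of $G^+$, with opposite signs for $\psi$ and $\bar\psi$. Then $f^c=f=-f^*$, and the kernel of $f$ on any representation is the space of $G^+$-invariants. If $\chi\notin\Xi_G$, take $f$ times the identity matrix. If $\chi\in\Xi_G$, group the indices in pairs. Use the block $\mat01{-1}0$ for a pair with equal signs $\epsilon_i$, the block $(e_\chi-e_{\bar\chi})\mat0110$ for a pair with opposite signs, and $f$ for a leftover index.
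\end{proof}

\begin{prop}
\label{morse}
Suppose that $G^+$ is cyclic, that $f\in\Zp[G]$ satisfies $f^\tau=-f$, and that for some $c$-stable quotient $G'$ of $G$ with $G'^+\ne1$ we have
$$\dim\Fp[G']/\Fp[G']f=[G':G'^+].$$
Then $X_f\cong\Zp[G/G^+]$.
\end{prop}

\begin{proof}
Call an element $x$ \emph{skew} if $x^\tau=-x$. Let $\gamma$ generate $G^+$. The element $s=\gamma-\gamma^{-1}$ is skew and generates the augmentation ideal of $\Zp[G^+]$. Over any $\Zp$-algebra of coefficients,
\begin{equation}
\label{onto}
\text{every skew element has the form $as+sa^\tau$.}
\end{equation}
Indeed, the elements $g-g^\tau$ span the skew elements. Write $g=yx$ with $y\in G^-$ and $x\in G^+$. Then $y^\tau=y$ and $g-y=as$ for some $a$, so $g-g^\tau=as+sa^\tau$.

Let $G''$ be a smallest $c$-stable quotient of $G'$ with $G''^+\ne1$. Dividing by a central $c$-stable subgroup of order $p$ kills $G''^+$, so $G''^+$ is central. By \eqref{onto}, the image of a skew $x\in\bar\F_p[G]$ in $\bar\F_p[G'']$ has the form $sa$. The augmentation $\lambda(x)$ of $a$ is well defined, since $s\ne0$ in the local ring $\bar\F_p[G'']$. The map $\lambda$ is linear, $\lambda(s)=1$, and $\lambda(uxu^\tau)=\lambda(x)$ for $u\in1+I$, where $I$ is the augmentation ideal of $\bar\F_p[G]$.

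We claim that $\lambda(f)\ne0$. If not, the image of $f$ in $\Zp[G'']$ is $sa$ with $a$ topologically nilpotent. Choose an irreducible representation $V$ of $G''$ that is nontrivial on $G''^+$, and an eigenvalue $\alpha$ of $a$ on $V$. Then $V$ has no $G'^+$-invariants, and $\alpha$ lies in the maximal ideal of some $\O$. The skew element $f-\alpha s$ is singular on $V$. By Lemma \ref{parity} its cokernel on $\O[G']$ has rank greater than $[G':G'^+]$. Since it has the same reduction as $f$, this contradicts the hypothesis.

The unipotent group $1+I$ acts on the affine space of skew elements with $\lambda=1$. By \eqref{onto}, the differential of the orbit map of $s$ is surjective, so that orbit is dense. Orbits of unipotent groups on affine varieties are closed (\cite{Bo}, Proposition 4.10), so the action is transitive. As $\lambda(f)$ is a nonzero square in $\bar\F_p$, we get $f\equiv usu^\tau\pmod p$ for a unit $u\in W[G]$, with $W$ a finite unramified extension of $\Zp$.

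By \eqref{onto} and Hensel's lemma we can adjust $u$ so that $f=usu^\tau$. Hence $W\otimes X_f\cong W[G]/W[G]s=W[G/G^+]$. Now restrict scalars to $\Zp$ and apply the Krull--Schmidt theorem.
\end{proof}

\begin{lem}
\label{nonnormal}
If $G^+$ is not normal, there is an $f\in\Zp[G]$ with $f^c=f=-f^*$ such that $\Fp[G/G^+]$ is not a quotient of $X_f$.
\end{lem}

\begin{proof}
We may replace $G$ by a smallest $c$-stable quotient in which the image of $G^+$ is not normal. Let $Z$ be a central $c$-stable subgroup of order $p$. Then $G^+Z$ is normal, so $Z\cap G^+=1$.

For $x\in G^+$ and $y\in G^-$, the element $yxy^{-1}$ is fixed by $c$ modulo $Z$. So $y^2$, and hence $y$, commutes with $x$ modulo $Z$. As $G=G^-G^+$, we can choose such $x,y$ with $xyx^{-1}=yz$ and $1\ne z\in Z$. Note that $y\notin G^+Z$, since $G^-\cap G^+Z\subset Z$. Put
$$s=x-x^{-1},\qquad Y=y-y^{-1},\qquad \delta=z-1,\qquad f=YsY.$$
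Then $f^c=f=-f^*$. The module $M=\Fp[G/G^+]$ is free over $\Fp[Z]$, and $x$ acts trivially on $M/\delta M=\Fp[G/G^+Z]$. Given a generator $m$ of $M$, write $sm=\delta m'$. Since $sY\equiv Ys+\delta(y+y^{-1})(x+x^{-1})\pmod{\delta^2}$, we have
$$
fm\equiv\delta\,Y\bigl(Ym'+2(y+y^{-1})m\bigr)\pmod{\delta^2M}.
$$
In $\Fp[G/G^+Z]$ the expression in parentheses is a unit and $Y\ne0$. So $f$ kills no generator of $M$.
\end{proof}

\section{The matrix of an admissible tower}
\label{matrix}

Assume (H1), fix $n\ge1$, and put $R=\Z/p^n\Z$. We will view the Selmer group as an intersection of two maximal isotropic submodules, an idea taken from Poonen and Rains \cite{PR}. For the duality theorems used here and in \S\ref{construct}, see Chapters VII and VIII of \cite{NSW}.

Let $F$ be a finite admissible tower. Since $E(K)[p]=0$ and $G$ is a $p$-group, $E(F)[p]=0$. Hence $\Sel_{p^n}(E/F)$ is dual to $X(E/F)/p^n$, and $H^1(F,E[p])$ is the $p$-torsion of $H^1(F,E[p^n])$. For a layer $F'$, restriction identifies $H^1(F',E[p^n])$ with the $\Gal(F/F')$-invariants of $H^1(F,E[p^n])$.

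A suitable $p$-power power of the element in (H1) is trivial on $F$ and scalar on $E[p^n]$. It is then central in $\Gal(F(E[p^n])/K)$, so $H^1(F(E[p^n])/K,E[p])=0$. By Chebotarev's theorem there is a finite set $\Sigma$ of primes of $k$, of good reduction, prime to $p$ and split completely in $F(E[p^n])$, such that localization above $\Sigma$ is injective on $\Sel_p(E/K)$.

For $L\subset F$ put $H_L=\bigoplus_{w\mid\Sigma}H^1(L_w,E[p^n])$. This is a free $R$-module, and the sum of the local Tate pairings is a perfect symmetric pairing $\langle\ ,\ \rangle$ on it. Fix a totally ramified cyclic extension of degree $p^n$ of each $k_v$, $v\in\Sigma$. Then $H_L=U_L\oplus V_L$, where $U_L$ consists of the unramified classes and $V_L$ of the classes split by these extensions. Both summands are isotropic, because $p$ is odd.

Choose $e_1,\dots,e_r\in U_K$ with $ce_i=\epsilon_ie_i$, such that the $p^{n-1}e_i$ are a basis of the image of $\Sel_p(E/K)$. Let $U'_K$ be their span, and $U''_K$ a $c$-stable complement in $U_K$. Let $V_K=V'_K\oplus V''_K$ be the dual decomposition, and $e_i^\vee$ the dual basis of $V'_K$.

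Fix a prime of $K$ above each $v\in\Sigma$. A \emph{marking} of $F$ is a choice of a prime of $F$ above each of these. It gives identifications
$$H_F=R[\Gamma]\otimes H_k=R[G]\otimes H_K,$$
and so $\Gamma$-stable summands $U'_F,U''_F,V'_F,V''_F$ of $H_F$. Let $B_F\subset H^1(F,E[p^n])$ be the group of classes satisfying the Selmer conditions at all primes not above $\Sigma$. Let $P_F\subset B_F$ consist of the classes whose $V''_F$-component is zero.

\begin{lem}
\label{free}
The projection $P_F\to U'_F$ is an isomorphism.
\end{lem}

\begin{proof}
If the kernel is nonzero, it contains an $x\ne0$ that is fixed by $G$ and killed by $p$. By local duality, admissibility says that each map $H^1(K_v,E)\to H^1(F_w,E)$ is injective. So $x$ comes from $B_K[p]$, and its localization lies in $U''_K\oplus V'_K$. By the reciprocity law for $E[p]$, it is orthogonal above $\Sigma$ to $\Sel_p(E/K)$, so its $V'_K$-component vanishes. Then $x\in\Sel_p(E/K)$, and its localization lies in $U'_K\cap U''_K=0$. Thus $x=0$, a contradiction.

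By Poitou--Tate duality the image of $B_F$ in $H_F$ is its own annihilator, so it has order $|U_F|$. Hence $|P_F|\ge|U_F|/|V''_F|=|U'_F|$.
\end{proof}

Let $x_1,\dots,x_r$ be the $R[G]$-basis of $P_F$ that corresponds to the $1\otimes e_i$. Define $h_F=(h_{ij})\in M_r(R[G])$ by writing the $V'_F$-component of $x_i$ as $\sum_jh_{ij}\otimes e_j^\vee$.

\begin{prop}
\label{hF}
We have $h_F\in\A(R[G])$ and $X(E/F)/p^n\cong X_{h_F}$. If $F'$ is a layer with the induced marking, then $h_{F'}$ is the image of $h_F$, and $\Sel_{p^n}(E/F')=\Sel_{p^n}(E/F)^{\Gal(F/F')}$.
\end{prop}

\begin{proof}
By reciprocity $\langle x_i,gx_j\rangle=0$ for $g\in G$. This says that the coefficient of $g$ in $h_{ij}$ and that of $g^{-1}$ in $h_{ji}$ add up to zero. From $cx_i=\epsilon_ix_i$ we get $h_{ij}^c=\epsilon_i\epsilon_jh_{ij}$. The Selmer group consists of the classes in $P_F$ with zero $V'_F$-component, so it is $\{a\in R[G]^r:ah_F=0\}$. The adjoint of $h_F$ is $-h_F$, so the dual of this kernel is $X_{h_F}$.

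Corestriction to $F'$ induces on $H_F$ the projection of group rings. So it carries the basis $x_i$ for $F$ to that for $F'$, and $h_F$ to $h_{F'}$. Restriction maps $P_{F'}$ injectively to the invariants of $P_F$, and these groups have the same order. It also preserves the vanishing or nonvanishing of the $V'$-component. This proves the last assertion.
\end{proof}

Multiplication by $p^{n-1}$ from $E[p^n]$ to $E[p]$ carries this construction to the one for $n=1$, and $h_F$ to its reduction modulo $p$.

\section{Towers with a given matrix}
\label{construct}

Assume (H2). Fix $n$, and make the choices of \S\ref{matrix} for the tower $K$. Fix a power $q>1$ of $p$, and a finite set $S_0$ of primes of $k$ that contains $\Sigma$, the primes above $p$, the bad primes, and those ramified in $K$. Call a prime $\ell\notin S_0$ of $k$ \emph{silent} if it splits completely in $K(\bmu_q)$ and $E(k_\ell)[p]=0$. Call a finite tower $F$ a \emph{Scholz tower} if
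\begin{itemize}
\item all primes above $S_0$ split completely in $F/K$, and
\item each prime that ramifies in $F/K$ lies above a silent prime, and its decomposition group equals its inertia group.
\end{itemize}
Scholz towers are admissible, and their layers are again Scholz towers. The matrix $h_F$ is defined for every marked Scholz tower. The aim of this section is the following.

\begin{thm}
\label{all}
Suppose that $G$ is finite, of exponent dividing $q$, and that $h\in\A(R[G])$ has augmentation $h_K$. Then $h=h_F$ for some marked Scholz tower $F$ with group $(G,c)$.
\end{thm}

The first ingredient is the Scholz--Reichardt method (\cite{Se}, Chapter 2). The second is that one new ramified prime can produce any first order change in the matrix. The higher order changes are not under our control, and the third ingredient cancels them by Ramsey's method. Related ideas appear in Shafarevich's shrinking process (\cite{NSW}, \S IX.6), and in Smith's use of governing fields and of many primes at once to control Cassels--Tate pairings \cite{Sm}.

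Below, $Z=\langle z\rangle$ is a group of order $p$ on which $\G_k$ acts through a character $\eta:\Gal(K/k)\to\{\pm1\}$. For finite $S\supset S_0$, let $D_S$ be the finite group of classes in $H^1(k,\bmu_p(\eta))$ unramified outside $S$. Fix $\sigma_0\in\G_K$ that acts on $E[p]$ as $-1$ and generates a pro-$2$ group. It fixes $\bmu_q$ and every tower, and every $1$-cocycle with values in $\bmu_p(\eta)$ vanishes on it.

\begin{lem}
\label{lift}
Let $Z$ be a central $c$-stable subgroup of a finite $p$-group $G$, and put $\Gamma=G\rtimes\langle c\rangle$. Let $\bar F$ be a tower with group $(G/Z,c)$, given by $\bar\phi:\G_k\to\Gamma/Z$ and unramified outside a finite set $S\supset S_0$. For $v\in S$, let $\phi_v:\G_{k_v}\to\Gamma$ be a local lift of $\bar\phi$. Then there is a tower with group $(G,c)$, given by a lift $\phi$ of $\bar\phi$, such that:
\begin{itemize}
\item $\phi$ is $Z$-conjugate to $\phi_v$ at each $v\in S$;
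\item $\phi$ is unramified outside $S\cup\{\ell\}$, for a silent $\ell$ that splits completely in $\bar F$.
\end{itemize}
\end{lem}

\begin{proof}
Add to $S$ a prime that splits completely in $\bar F$, with an unramified $\phi_v$ of image $Z$. This will force $\phi$ to be surjective. The obstruction to lifting $\bar\phi$ is a locally trivial class in $H^2(k,Z)$. The group of such classes is dual to the group of locally trivial classes in $H^1(k,\bmu_p(\eta))$, which is zero. So some lift exists. Enlarge $S$ to contain its ramified primes, choosing unramified $\phi_v$ at the new ones. The $\phi_v$ differ from this lift by classes $\xi_v\in H^1(k_v,Z)$.

By Poitou--Tate duality, $(\xi_v)_{v\in S}$ comes from a class unramified outside $S\cup\{\ell\}$ provided that the functional $d\mapsto\sum_{v\in S}\langle\xi_v,d\rangle$ kills every $d\in D_S$ that is trivial at $\ell$. By (H2), $\bmu_p\not\subset K$. So a central element of $\Gal(\bar F(\bmu_q)/K)$ acts nontrivially on $\bmu_p$, and $D_S$ injects into $\Hom(\G_{\bar F(\bmu_q)},\bmu_p)$. After identifying $\bmu_p$ with $\Fp$, our functional is therefore evaluation at some $\sigma\in\G_{\bar F(\bmu_q)}$.

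The element $\sigma$ has determinant $1$ on $E[p]$. Replacing it by $\sigma\sigma_0$ if necessary, we may suppose that it has no nonzero fixed point there. Take $\ell\notin S$ with Frobenius $\sigma$ in a large enough finite extension of $k$, and twist the lift by the resulting global class. Finally, conjugate by $Z$ so that $\phi(c)=c$.
\end{proof}

\begin{prop}
\label{oneprime}
Let $F$ be a marked Scholz tower with group $(G,c)$, and let $h\in\A(R[G\times Z])$ have image $h_F$. There is a marked Scholz tower $\tilde F\supset F$ with group $(G\times Z,c)$, inducing the given marking of $F$, such that
$$h_{\tilde F}\equiv h\pmod{(z-1)^2}.$$
\end{prop}

\begin{proof}
Put $\delta=z-1$. Since $\delta^2$ divides $p\delta$, we can write $h\equiv h_F+\delta b\pmod{\delta^2}$ with $b\in M_r(\Fp[G])$, and we may assume that $n=1$. Put $P=P_F$. We record $b$ by the $G$-invariant bilinear form $\beta$ on $P$ for which $\beta(x_i,gx_j)$ is the coefficient of $g$ in $b_{ij}$. Because $h\in\A$, the form $\beta$ is symmetric, and $\beta(gx,gy)=\eta(g)\beta(x,y)$ for $g\in\Gamma$. Any marked $\tilde F$ gives in the same way a form $\tilde\beta$, and we must arrange that $\tilde\beta=\beta$.

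\emph{Step 1: cochains.} Let $M=\Fp[\Gamma]\otimes E[p]$, with $\sigma\in\G_k$ acting by $g\otimes a\mapsto g\sigma^{-1}\otimes\sigma a$ and $\Gamma$ acting by left multiplication. Shapiro's lemma identifies $H^1(F,E[p])$ with $H^1(k,M)$. The pairings of \S\ref{matrix} come from the pairing $M\times M\to\bmu_p$ that is the orthogonal sum, over $g\in\Gamma$, of copies of the Weil pairing $e$. Define a $\G_k$-map $\theta:M\to M(\eta)$ by $\theta(g\otimes a)=\eta(g)g\otimes a$. For $v\in\Sigma$ put $\beta_v(x,y)=\langle\theta x,y\rangle_v$, computed on a decomposition group given by the marking. Let
$$
\mathcal{T}=\{t\in P\otimes P:\beta_v(t)=0\text{ for all }v\in\Sigma\}.
$$

Since $\sigma_0$ acts on $M$ as $-1$, each class in $P$ contains a unique cocycle vanishing at $\sigma_0$. We identify the class with this cocycle. For $t=\sum_\alpha x_\alpha\otimes y_\alpha\in\mathcal{T}$, consider the $2$-cocycle $u_t=\sum_\alpha\theta x_\alpha\cup y_\alpha$ with values in $\bmu_p(\eta)$. Its class is trivial at $\Sigma$ by the definition of $\mathcal T$. It is trivial at the other primes because it is the corestriction from $F$ of a sum of cup products of classes that satisfy the Selmer conditions there. As $H^2(k,\bmu_p(\eta))$ embeds in the Brauer group of $K$, we have $u_t=d\kappa_t$ for a $1$-cochain $\kappa_t$.

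Choose a finite $S\supset S_0$ such that $F$ and all these finitely many cochains are defined by a finite Galois extension of $k$ unramified outside $S$.

\emph{Step 2: the Frobenius element.} Put $N=F(\bmu_q,E[p])$, and identify the group $\bmu_p$ with $\Fp$. For $\sigma\in\G_N$ and $x\in P$ we have $x(\sigma)=\sum_gg\otimes\varphi_\sigma(g^{-1}x)$, where $\varphi_\sigma:P\to E[p]$ is evaluation of classes in $H^1(F,E[p])$ at $\sigma$.

The group $\GL_2(\Fp)$ has no quotient of order $p$, so $E[p]$ is an absolutely irreducible $\G_F$-module. Also $H^1(N/F,E[p])=0$, since $\sigma_0$ is central in $\Gal(N/F)$. Therefore $\sigma\mapsto\varphi_\sigma$ maps $\G_N$ onto $\Hom(P,E[p])$: a proper $\G_F$-submodule of the target would annihilate some nonzero $x\in P$.

All our $1$-cocycles vanish on the subgroup generated by $\sigma_0$ and $[\G_N,\G_N]$. So each $\kappa_t$ is a homomorphism on this subgroup, and $\kappa_t(\sigma_0)=0$. For $\sigma_1,\sigma_2\in\G_N$, the equation $d\kappa_t=u_t$ gives
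$$
\kappa_t([\sigma_1,\sigma_2])=u_t(\sigma_2,\sigma_1)-u_t(\sigma_1,\sigma_2)=\sum_{g\in\Gamma}\eta(g)\,\omega(g^{-1}t),
$$
where $\omega(x,y)=e(\varphi_{\sigma_2}x,\varphi_{\sigma_1}y)+e(\varphi_{\sigma_2}y,\varphi_{\sigma_1}x)$. These forms $\omega$ span all symmetric forms on $P$. The space of symmetric forms is projective over $\Fp[\Gamma]$, because $P$ is free over $\Fp[G]$. So $\beta$ is the image of a symmetric form under $\sum_g\eta(g)g$. We conclude that there is a $\nu\in[\G_N,\G_N]$ with
\begin{equation}
\label{kappa}
\kappa_t(\nu\sigma_0)=\beta(t)\quad\text{for all }t\in\mathcal{T}.
\end{equation}

\emph{Step 3: the field.} Choose $\ell\notin S$ with Frobenius $\nu\sigma_0$ in a finite Galois extension that contains $N$, defines our cochains, and splits $D_S$. Then $\ell$ is silent and splits completely in $F$, and $H^1(k_\ell,M)=0$. All of $D_S$ is trivial at $\ell$. By Poitou--Tate duality there is a cocycle $\chi:\G_k\to\Fp(\eta)$ whose class is trivial at $S$, ramified at $\ell$, and unramified elsewhere. Normalize it by $\chi(c)=0$.

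On a suitable decomposition group at $\ell$, the cocycles in $P$ vanish and each $\kappa_t$ is an unramified homomorphism. By \eqref{kappa} we can scale $\chi$ so that
\begin{equation}
\label{atl}
\mathrm{inv}_\ell(\chi\cup\kappa_t)=-\beta(t)\quad\text{for all }t\in\mathcal{T}.
\end{equation}
The homomorphism $\sigma\mapsto z^{\chi(\sigma)}\cdot\sigma|_F$ onto $\tilde\Gamma=Z\rtimes\Gamma$ defines a Scholz tower $\tilde F$ with group $(G\times Z,c)$. Give it any marking above that of $F$. At every $v\in S$ we use a decomposition group on which $\chi$ vanishes. This is possible, after conjugating by an element of $\G_F$, because $\chi$ is locally a coboundary.

\emph{Step 4: reciprocity.} Lift $x=\sum a_ix_i\in P$, with $a_i\in\Fp[G]$, to the same combination of the basis of $P_{\tilde F}$. In
$$(\Fp[\tilde\Gamma]/\delta^2)\otimes E[p]=M\oplus\delta M$$
this lift is represented by a cocycle $x+\delta x'$, unramified outside $S\cup\{\ell\}$. The cocycle condition reads $dx'=\chi\cup\theta x$. So $x'$ is a cocycle at each $v\in S$.

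At $v\in S-\Sigma$, the class of $x'$ satisfies the Selmer condition, because $\tilde F/F$ splits above $v$. At $\Sigma$ it lies in $U''_F\oplus V'_F$. Its $V'_F$-component is $\sum a_i\tilde b_{ij}\otimes e_j^\vee$, where $h_{\tilde F}\equiv h_F+\delta\tilde b$. Consequently
\begin{equation}
\label{derivative}
\tilde\beta(x,y)=\sum_{v\in\Sigma}\langle x',y\rangle_v .
\end{equation}

For $t=\sum x_\alpha\otimes y_\alpha\in\mathcal{T}$, the cochain $\sum x'_\alpha\cup y_\alpha+\chi\cup\kappa_t$ is a $2$-cocycle with values in $\bmu_p$. Its local invariants are zero outside $S\cup\{\ell\}$, where it is unramified, and at $S-\Sigma$, where the Selmer conditions are isotropic. By \eqref{derivative} its invariants at $\Sigma$ add up to $\tilde\beta(t)$. By \eqref{atl} its invariant at $\ell$ is $-\beta(t)$. Hence $\tilde\beta=\beta$ on $\mathcal{T}$, that is,
$$\beta=\tilde\beta+\sum_{v\in\Sigma}m_v\beta_v\quad\text{for some }m_v\in\Fp.$$

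\emph{Step 5: the marking.} Move the marked primes of $\tilde F$ by elements of $Z$, so that the coordinate at $v$ is multiplied on the right by $z^{m_v}$. Let $x+\delta x''$ represent the lift of $x$ for the new marking. Its new coordinate at $v$ is $x+\delta(x''+m_v\theta x)$. So by \eqref{derivative} the new form is $\sum_{v\in\Sigma}\langle x''+m_v\theta x,y\rangle_v$. Now $x''-x'$ is a cocycle whose class lies in $B_F$, so it is orthogonal to $y$ by reciprocity. The new form is therefore $\tilde\beta+\sum m_v\beta_v=\beta$.
\end{proof}

\begin{lem}
\label{ramsey}
Let $Y$ be a finite abelian $p$-group and $d\ge1$. There are an integer $m$ and a set $\mathcal{E}$ of $d$-element subsets of $\{1,\dots,m\}$ with the following property. Given any elements $y_J\in Y$, indexed by the subsets $J$ with $0<|J|<d$, there is an $I\subset\{1,\dots,m\}$ that contains exactly one member of $\mathcal{E}$ and satisfies $\sum_{J\subset I}y_J=0$.
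\end{lem}

\begin{proof}
The case $d=1$ is trivial. Otherwise we use the theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. It says that for finite ordered $d$-uniform hypergraphs $\mathcal H_0,\mathcal H_1$ and a finite set of colors, there is a third such hypergraph in which every coloring of the induced copies of $\mathcal H_0$ is constant inside some induced copy of $\mathcal H_1$.

Choose $a$ so large that $p^a\ge d$ and $\binom{p^a}{j}$ kills $Y$ for $0<j<d$. Start from a hypergraph with $p^a$ vertices and one edge. Apply the theorem $d-1$ times, with $\mathcal H_0$ the edgeless hypergraph on $j=1,\dots,d-1$ vertices, and let $\mathcal E$ be the edge set of the result. For any family $(y_J)$ we then find a set $I$ of size $p^a$, containing exactly one edge, on whose subsets $y_J$ depends only on $|J|$. The sum vanishes by the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
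We use induction on $|G|$, the case $G=1$ being trivial. Let $Z=\langle z\rangle$ be a central $c$-stable subgroup of order $p$. Let $\bar F$ be a marked Scholz tower that realizes the image of $h$ over $G/Z$.

We choose local lifts for Lemma \ref{lift}. At $v\in S_0$ the local image has order at most $2$, and we lift it isomorphically. At a ramified silent prime, the local homomorphism factors through a totally ramified cyclic extension of degree $q$. As $q$ kills $G$, it has a lift that factors through the same extension. The lemma then gives a tower $F\supset\bar F$ with group $(G,c)$. The decomposition group of the new prime lies in $Z$, so $F$ is a Scholz tower. Mark it above $\bar F$, and put $T=z-z^{-1}$. Then $h_F\equiv h\pmod T$.

Since $T$ is nilpotent in $R[G]$, it suffices to pass from a tower $F$ with $h_F\equiv h\pmod{T^d}$ to one with the same congruence modulo $T^{d+1}$. Write $h-h_F=T^db$. The two involutions defining $\A$ send $T$ to $\pm T$. So by averaging we may suppose that $b$ is an eigenvector for both, with the signs that make $T^db$ belong to $\A$.

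Take $m$ and $\mathcal{E}$ from Lemma \ref{ramsey} with $Y=M_r(R[G])$. Let $T_j\in R[Z^m]$ be the copy of $T$ in the $j$-th factor, and put $T_J=\prod_{j\in J}T_j$. Then $bT_J\in\A(R[G\times Z^m])$ for $J\in\mathcal E$. Starting from $F_0=F$, Proposition \ref{oneprime} gives marked Scholz towers $F_j$ with groups $G\times Z^j$ such that
$$
h_{F_j}=h_{F_{j-1}}+\sum_{J\in\mathcal{E},\ \max J=j}bT_J+T_j^2w_j
$$
for some matrices $w_j$. Expand each $T_j^2w_j$ as a polynomial in $T_1,\dots,T_m$ with coefficients in $Y$. In every monomial that appears, the degree exceeds the number of variables involved.

For $I\subset\{1,\dots,m\}$, define a $c$-equivariant surjection $\pi_I:G\times Z^m\to G$ by $(g,z_1,\dots,z_m)\mapsto g\prod_{j\in I}z_j$. It sends $T_j$ to $T$ if $j\in I$, and to $0$ otherwise. Grouping the monomials by their set $J$ of variables, we get
$$
\pi_I(h_{F_m})=h_F+\#\{J\in\mathcal{E}:J\subset I\}\,T^db+\sum_{\emptyset\ne J\subset I}y_J,
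$$
with $y_J\in T^{|J|+1}Y$ independent of $I$. The terms $y_J$ with $|J|\ge d$ vanish modulo $T^{d+1}$. So for the set $I$ of Lemma \ref{ramsey}, we have $\pi_I(h_{F_m})\equiv h\pmod{T^{d+1}}$. By Proposition \ref{hF}, the layer of $F_m$ fixed by the kernel of $\pi_I$ is the tower we want.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{rigid} and \ref{pgl}}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The assertion on coinvariants follows from Proposition \ref{hF} by passing to the limit. For each $n$ and each layer $F'$, consider the set of $h\in\A(\Zp[[G]])$ whose image over $(\Z/p^n\Z)[\Gal(F'/K)]$ presents $X(E/F')/p^n$. These sets are closed, they are nonempty by Proposition \ref{hF}, and they shrink as $n$ and $F'$ grow. By compactness some $h$ lies in all of them. The finite nonempty sets of isomorphisms at the various levels have nonempty inverse limit, so $X(E/F)\cong X_h$.

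If $G$ is finite, Lemma \ref{parity} shows that every $\chi\in\Xi_G$ has multiplicity congruent to that of the trivial character, which is $\rk_p(E/K)$. So $X(E/F)\otimes\Qp$ contains $\V_G$.

(ii) Modulo $p^n$, both $h_K$ and the augmentation of $h$ consist of two alternating blocks, one for each value of $\epsilon_i$. Corresponding blocks have isomorphic cokernels. By the normal form for alternating matrices over $\Z/p^n\Z$, they are congruent. So a change of basis, which does not alter the isomorphism class of $X_h$, makes the augmentation of $h$ equal to $h_K$ modulo $p^n$. Now apply Theorem \ref{all} with $q=|G|$, and Proposition \ref{hF}. Enlarging $S_0$ excludes any given finite set of nontrivial towers, so we obtain infinitely many $F$.

(iii) The existence of $h$ follows from (i) for the tower $K$ and Lemma \ref{generic}. Given $h$, choose $e$ such that multiplication by $p^e$ on $X_h$ factors through a free $\Zp[\Gamma]$-module. This is possible because $X_h\otimes\Qp$ is projective over $\Qp[\Gamma]$. Then $p^e$ kills the torsion of $X_h$, and it kills $\Ext^1_{\Zp[\Gamma]}(X_h,-)$.

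Take $n>2e$ and $F$ as in (ii), and put $X=X(E/F)$. By (i) the rank of $X$ is at least that of $X_h$. Together with $X/p^n\cong X_h/p^n$, this shows that $X\cong X_h$ as $\Zp$-modules. The obstruction to lifting the surjection $X_h\to X/p^n$ to $X$ lies in $\Ext^1(X_h,p^nX)$. Since $p^{n-e}X$ is torsion-free, the inclusion $p^nX\subset p^{n-e}X$ is isomorphic to multiplication by $p^e$. So the obstruction dies in $\Ext^1(X_h,p^{n-e}X)$, and $X_h\to X/p^{n-e}$ lifts to a $\Gamma$-map $X_h\to X$. This map is surjective by Nakayama's lemma, and hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Write $X(E/F)=X_h$ by Theorem \ref{main}(i). Taking coinvariants shows that (a) implies (b).

Assume (c), and put $G'=\Gal(F'/K)$. The odd number $[G':G'^+]$ is the corank of the alternating form that $h$ defines on $\Fp[G']^r$, so $r$ is odd. The augmentation $h_0$ of $h$ is divisible by $p$, by the definition of $r$. By Lemma \ref{parity}, the cokernel of $h-h_0$ over $\Zp[G']$ has rank at least $[G':G'^+]+r-1$. Reducing modulo $p$ and using sharpness gives $r=1$.

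If $G^+=1$, then $\tau$ is the identity, so $h=0$ and (a) holds. Otherwise Proposition \ref{morse} gives (a) for every layer containing $F'$. A compactness argument as above then gives (a) for $F$.

Assume (b). Since $K$ is sharp, $r=1$. It suffices to prove that $G'^+$ is cyclic for each layer $F'$, with group $G'$. Suppose that $F'$ is a counterexample of least degree, and put $X=X(E/F')$. Let $Z$ be a central $c$-stable subgroup of $G'$ of order $p$. Then $(G'/Z)^+$ is cyclic, so $Z\subset G'^+$.

The rank of $X$ is at least $[G':G'^+]=\dim X/p$. So $X$ is a lattice in $\Qp[G'/G'^+]$, and $Z$ acts trivially on it. Thus $X=X(E/F'^Z)$, and the implication already proved, applied to $F'^Z$, gives $X\cong\Zp[G'/G'^+]$. By Shapiro's lemma, $H_1(G',X/p)=H_1(G'^+,\Fp)$ has dimension at least $2$. But $X/p$ has a presentation over $\Fp[G']$ with one relation, so this dimension is at most $1$. This contradiction proves (c).
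\end{proof}

\begin{proof}[Proof of Theorem \ref{pgl}]
Let $u_m,u'_m,u''_m$ be the elements $1+p^mN$, for $N=\mat11{-1}{-1}$, $\mat0100$, $\mat0010$ respectively. The chains
$$
C_m\supset\langle u'_m,u''_m\rangle C_{m+1}\supset\langle u''_m\rangle C_{m+1}\supset C_{m+1}\qquad(m\ge1)
$$
form a $c$-stable central series of $C_1$. Its factors have order $p$, and are generated by $u_m,u'_m,u''_m$. Each of these elements is conjugate in $\PGL_2(\Zp)$ to $\mat1{p^m}01$.

Suppose that $\ell\nmid p$ splits completely in $K(\bmu_{p^{m+1}})$. Then any homomorphism from $\G_{k_\ell}$ to one of these three factors lifts to $C_1$. This is clear if the homomorphism is unramified. If it is ramified, send a suitable generator of tame inertia to the given generator, and send a Frobenius element in the kernel to the corresponding conjugate of $\mat{\mathbf{N}\ell}001\in C_{m+1}$.

The involution $c$ acts trivially on the first factor $\langle z\rangle$ of the series. Theorem \ref{all}, with $n=1$, $q=p^2$ and $h=z-z^{-1}$, gives a sharp Scholz tower with this group. Now descend the series by Lemma \ref{lift}, taking $q=p^{m+1}$ at the three steps of level $m$. At $S_0$ use local lifts with image of order at most $2$. At each ramified silent prime use a lift to $C_1$ as just constructed, conjugating it when the lemma requires.

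The union $F$ of these fields has group $(C_1,c)$. It splits above $S_0$ and is ramified over $K$ only above silent primes, so it is admissible. Condition (c) of Theorem \ref{rigid} holds, and the theorem follows.
\end{proof}

\end{document}
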